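\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\textup{SU}}
\newcommand{\Sp}{\textup{Sp}}
\newcommand{\Gtwo}{\textup{G}_2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Cohomogeneity one expanders of the $\Gtwo$--Laplacian flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Laplacian flow moves a closed $\Gtwo$--structure in the direction of its Hodge Laplacian. Its shrinking solitons model the formation of singularities, and its expanding solitons model the ways in which the flow can emerge from them.

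We classify the complete $\SU(3)$--invariant expanders on $\Lambda^2_-\CP^2$. The local solutions depend on two parameters. A single curve separates the asymptotically conical solutions from the incomplete ones, and along this curve the solitons are complete with quadratic-exponential volume growth. We determine which asymptotic cones occur and show that each occurs exactly once. In particular we prove two conjectures of Haskins, Juneman and Nordstr\"om.

As a consequence, the flow generated by the Haskins--Nordstr\"om shrinker can be continued past its singular time. A $\CP^2$ contracts to a conical point, out of which a topologically different $\CP^2$ expands. There are exactly two invariant self-similar continuations.
\end{abstract}

\maketitle

\section{Introduction}

Bryant \cite{Bryant} proposed to look for metrics with holonomy $\Gtwo$ by evolving a closed $\Gtwo$--structure $\varphi$ on a $7$-manifold by the \emph{Laplacian flow} $\partial_T\varphi=\Delta_\varphi\varphi$; see Lotay--Wei \cite{LW} for its analytic foundations. For any such programme one needs to know which singularities can form and whether the flow can be continued through them. The models for both questions are the \emph{Laplacian solitons}, the solutions of
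\begin{equation}\label{eq:soliton}
d\varphi=0,\qquad \Delta_\varphi\varphi=\lambda\varphi+L_X\varphi,
\end{equation}
where $X$ is a vector field and $\lambda\in\R$. A soliton is a shrinker, is steady, or is an expander according to whether $\lambda$ is negative, zero or positive. An asymptotically conical (AC) shrinker flows into its asymptotic cone in finite time, and an AC expander flows out of its asymptotic cone. If the two cones agree, one obtains a flow through a singularity. Feldman--Ilmanen--Knopf \cite{FIK} found such flows in K\"ahler geometry.

Haskins and Nordstr\"om \cite{HN} began the study of solitons with a cohomogeneity one action of $\Sp(2)$ or $\SU(3)$. They found explicit AC shrinkers on $\Lambda^2_-S^4$ and $\Lambda^2_-\CP^2$ and classified the complete steady solitons. Haskins, Juneman and Nordstr\"om \cite{HJN} then showed that the complete $\Sp(2)$--invariant expanders form a $1$-parameter family, that they are all AC, and that they are determined by their cones. None of these cones is that of the shrinker. For $\SU(3)$ they made two conjectures:
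\begin{enumerate}
\item $\Lambda^2_-\CP^2$ carries a $1$-parameter family of complete expanders whose ends are not conical and have faster than Euclidean volume growth;
\item some complete AC expander has the same asymptotic cone as the explicit shrinker.
\end{enumerate}
We deduce both conjectures from a classification of all complete $\SU(3)$--invariant expanders.

The principal orbit is the flag manifold $F=\SU(3)/T^2$. An invariant closed $\Gtwo$--structure is described by three positive functions $f_1,f_2,f_3$ of the arc length $t$, which measure the fibres of the three fibrations $F\to\CP^2$. Collapsing the fibres of the $i$th fibration gives a manifold $M_i\cong\Lambda^2_-\CP^2$. After scaling we can assume that $\lambda=1$. By \cite{HN}, the invariant expanders defined near the zero section of $M_1$ form a family $\varphi_{b,c}$, where $b>0$ is the size of the zero section and $c\in\R$ measures the torsion along it. Changing the sign of $c$ exchanges $f_2$ and $f_3$.

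\begin{mtheorem}\label{thm:A}
There is an increasing homeomorphism $b_*$ of $[0,\infty)$, with $b_*(c)\le\frac{\sqrt2}{3}c$, such that the following holds for all $b>0$ and $c\ge 0$.
\begin{enumerate}
\item If $b>b_*(c)$ then $\varphi_{b,c}$ extends to a complete expander on $M_1$, which is AC with rate $-2$.
\item If $b=b_*(c)$ then $\varphi_{b,c}$ extends to a complete expander on $M_1$, and as $t\to\infty$
\[
f_3\sim 3/t,\qquad f_2/f_1\to 1,\qquad \log f_1\sim t^2/12.
\]
\item If $b<b_*(c)$ then $\varphi_{b,c}$ has no complete invariant extension.
\end{enumerate}
\end{mtheorem}

Part (2) proves the first conjecture. To state our second theorem, recall that the invariant closed cones are given by $f_i=\kappa_it$, where $\kappa_i>0$ and $6\kappa_1\kappa_2\kappa_3=\kappa_1^2+\kappa_2^2+\kappa_3^2$.

\begin{mtheorem}\label{thm:B}
A closed cone $\kappa$ is the asymptotic cone of a complete $\SU(3)$--invariant expander on $M_i$ if and only if $\kappa_i<\max\{\kappa_1,\kappa_2,\kappa_3\}$. In that case the expander is unique up to scale. Moreover, taking the asymptotic cone of $\varphi_{b,c}$ defines a homeomorphism
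\[
\{(b,c): b>b_*(|c|)\}\longrightarrow\{\text{closed cones with }\kappa_1<\max\{\kappa_2,\kappa_3\}\}.
\]
\end{mtheorem}

The explicit shrinker on $M_1$ has cone $(1,\frac12,\frac12)$. We therefore obtain the second conjecture, together with an exact count.

\begin{mtheorem}\label{thm:C}
Up to scale, exactly two complete $\SU(3)$--invariant expanders share their asymptotic cone with the Haskins--Nordstr\"om shrinker on $M_1$. One lives on $M_2$ and the other on $M_3$. Hence for $j=2,3$ there is a complete Laplacian flow, defined on $M_1$ for $T<0$ and on $M_j$ for $T>0$, which converges to the same cone from both sides as $T\to0$. The convergence is smooth away from the vertex, modulo diffeomorphisms.
\end{mtheorem}

\begin{remark*}
The three maps $H_2(F)\to H_2(M_i)$ have different kernels. So the flows of Theorem \ref{thm:C} change the topology relative to the end, as in the transition between the three Bryant--Salamon metrics \cite{BS} discussed by Atiyah--Witten \cite{AW}. To our knowledge they are the first Laplacian flows known to do so. For non-uniqueness of continuations in Ricci flow, see Angenent--Knopf \cite{AK}.
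\end{remark*}

\begin{remark*}
The solutions with $c=0$ satisfy the same ODEs as the $\Sp(2)$--invariant expanders. On this line Theorems \ref{thm:A} and \ref{thm:B} are due to \cite{HJN}, where the type of end in Theorem \ref{thm:A}(2) was also discovered. Our proofs do not use the results of \cite{HJN}.
\end{remark*}

Our method comes from the work of Foscolo and Garcia-Fernandez \cite{FGF} on the IIB system on $T^*S^3$; see also Podest\`a--Raffero \cite{PR} and, for $\Gtwo$--holonomy metrics, the earlier paper \cite{FHN}. In \cite{FGF} the arc length is replaced by a variable in which different solutions can be compared. The local solutions are then shown to remain ordered, and an explicit solution serves as a barrier. This gives a sharp threshold between AC and incomplete solutions, with an exotic end at the threshold.

The equation in \cite{FGF} is a scalar second order ODE, whereas ours is a coupled pair of such equations. The main new point is an a priori estimate, Lemma \ref{lem:E}, which fixes the sign of the coupling. It implies that the difference of two solutions satisfies a tridiagonal cooperative system. Cooperativity gives the comparison principle. The tridiagonal form gives uniqueness, by an elementary case of Smillie's idea of counting sign changes \cite{Smillie}.

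\subsection*{Plan of the paper}
Section 2 recalls the soliton ODEs and rewrites them using the volume of the orbits as the independent variable. Section 3 records two explicit solutions from \cite{HN}, and Section 4 gives uniform estimates near the singular orbit. Section 5 contains the comparison results, the analysis of the ends and the proofs of the three theorems.

\section{The equations}

\subsection{The cohomogeneity one ansatz}
We recall the following from \cite{CS,HN}. The flag manifold carries invariant $2$-forms $\omega_1,\omega_2,\omega_3$ and an invariant $3$-form $\alpha$ with $d\omega_i=\frac12\alpha$. Up to discrete symmetries, an invariant closed $\Gtwo$--structure on $I\times F$ and its metric are
\[
\varphi=(f_1^2\omega_1+f_2^2\omega_2+f_3^2\omega_3)\wedge dt+f_1f_2f_3\,\alpha,\qquad g=dt^2+\textstyle\sum_i f_i^2g_i,
\]
where the $g_i$ are fixed metrics on the three isotropy summands. The Weyl group elements of order three permute the $f_i$, and the manifolds $M_i$, cyclically. Set
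\[
x_i=f_i^2,\qquad S=x_1+x_2+x_3,\qquad V=f_1f_2f_3 .
\]
The orbits have volume proportional to $V^2$, and $d\varphi=0$ is the equation $2V'=S$. The torsion form is $\tau=\sum\tau_i\omega_i$, with
\[
\tau_i=x_i'+x_i(2x_i-S)/V,\qquad \textstyle\sum_i\tau_i/x_i=0,
\]
and $\Delta_\varphi\varphi=d\tau$. An invariant vector field has the form $X=u\,\partial_t$, and \eqref{eq:soliton} reads $d(\tau-\iota_X\varphi)=\lambda\varphi$. In terms of $P_i=\tau_i-ux_i$ the soliton equation is therefore
\begin{equation}\label{eq:t}
\begin{gathered}
x_i'=P_i+ux_i+\frac{x_i(S-2x_i)}{V},\qquad P_i'=\lambda x_i,\\
u=-\frac13\sum_i\frac{P_i}{x_i},\qquad \sum_iP_i=2\lambda V.
\end{gathered}
\end{equation}
Summing $x_i'/x_i$ recovers $2V'=S$, so the last equation holds for all $t$ if it holds initially. The system is symmetric in the three indices. It is also preserved by the scaling $(f_i,P_i)(t)\mapsto(\mu f_i,\mu P_i)(t/\mu)$, $\lambda\mapsto\mu^{-2}\lambda$.

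Let $\Delta=\{\ell\in\R^3:\ell_i>0,\ \sum\ell_i=1\}$. We identify closed cones with points of $\Delta$ by
\begin{equation}\label{eq:cones}
\ell_i=\frac{\kappa_i^2}{\kappa_1^2+\kappa_2^2+\kappa_3^2},\qquad \kappa_i^2=\frac{\ell_i}{36\,\ell_1\ell_2\ell_3}.
\end{equation}
A solution is \emph{AC with cone $\kappa$} if $f_i/t\to\kappa_i$. It has \emph{rate $-2$} if, for some $t_0$, the functions $f_i/(t+t_0)-\kappa_i$ and all their $t\partial_t$--derivatives are $O(t^{-2})$.

We will use the following standard fact about cooperative systems. Suppose that $y'\ge A(t)y$ componentwise, where $A$ is continuous with non-negative off-diagonal entries. If $y\ge0$ initially then $y\ge0$ at all later times, and positive components stay positive.

\begin{lemma}\label{lem:pairs}
Let $\lambda=1$ and $\Lambda\ge1$. For $i\ne j$, the pair of inequalities $x_i\le\Lambda x_j$, $P_i\le\Lambda P_j$ is preserved forward in time by \eqref{eq:t}. So is the pair of strict inequalities.
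\end{lemma}

\begin{proof}
Put $y_1=\Lambda x_j-x_i$ and $y_2=\Lambda P_j-P_i$. Then $y_2'=y_1$ and
\[
y_1'=y_2+\Big(u+\frac{S-2\Lambda x_j-2x_i}{V}\Big)y_1+\frac{2\Lambda(\Lambda-1)x_j^2}{V}.\qedhere
\]
\end{proof}

\subsection{A change of variables}
Let $\lambda=1$. Since $V$ is increasing we can use $s=\log V$ as the independent variable, and we write a dot for $d/ds$. Define
\[
\xi_i=\frac{x_i}{S},\qquad p_i=\frac{P_i}{2V},\qquad E_i=S(p_i-\xi_i),\qquad G=\xi_1\xi_2\xi_3,\qquad h=\frac{dt}{ds}=\frac{2V}{S}.
\]
Then $\xi\in\Delta$, $\sum p_i=1$ and $\sum E_i=0$. From $V^2=S^3G$ we get
\begin{equation}\label{eq:Sh}
S=V^{2/3}G^{-1/3}\ge 3V^{2/3},\qquad h^2=4SG=4e^{2s/3}G^{2/3}.
\end{equation}
We also set $n(x)=4x(1-x)(1-2x)$ and
\[
N_i(\xi)=4\xi_i(|\xi|^2-\xi_i)=n(\xi_i)-8G.
\]

\begin{prop}\label{prop:s}
For $\lambda=1$ the system \eqref{eq:t} is equivalent to
\begin{equation}\label{eq:s}
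\dot p_i=\xi_i-p_i,\qquad \dot\xi_i=h^2(p_i-\xi_i)+N_i(\xi)=4G(E_i-2)+n(\xi_i).
\end{equation}
Along any solution
\begin{equation}\label{eq:E}
\dot E_i=-\Psi E_i-S\dot\xi_i,\qquad\text{where}\quad \Psi=4|\xi|^2-1+\frac43G\sum_k\frac{E_k}{\xi_k}.
\end{equation}
\end{prop}

\begin{proof}
For any $\lambda$, the equations \eqref{eq:t} give
\begin{equation}\label{eq:xi:general}
\dot\xi_i=\frac{h}{S}\Big(P_i-\xi_i\sum_kP_k\Big)+N_i(\xi).
\end{equation}
For $\lambda=1$ we also have $dP_i/dV=2\xi_i$, and \eqref{eq:s} follows. The change of variables is inverted using \eqref{eq:Sh}. Next,
\[
\frac{\dot S}{S}=\frac23-\frac13\sum_k\frac{\dot\xi_k}{\xi_k}=\frac23-\frac43G\sum_k\frac{E_k}{\xi_k}-\frac43(3|\xi|^2-1)=1-\Psi.
\]
Together with $S\dot p_i=-E_i$, this gives \eqref{eq:E}.
\end{proof}

We record one more consequence of \eqref{eq:s}. The function $\rho=\log(x_2/x_1)$ satisfies
\begin{equation}\label{eq:rho}
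\dot\rho=h^2\Big(\frac{p_2}{\xi_2}-\frac{p_1}{\xi_1}\Big)-4\xi_2(1-e^{-\rho}).
\end{equation}

\section{Explicit solutions}

The following two solutions of \eqref{eq:t} were found in \cite{HN} and can be checked by substitution. Both define complete solitons on $M_1$.

The \emph{shrinker} has $\lambda=-9/(4b^2)$ and
\begin{equation}\label{eq:shrinker}
x_1=t^2,\qquad x_2=x_3=b^2+\tfrac14t^2,\qquad P_i(0)=0.
\end{equation}
It is AC with cone $\kappa=(1,\frac12,\frac12)$.

The \emph{critical steady soliton} has $\lambda=0$ and
\begin{equation}\label{eq:steady}
x_1=2\cosh t-2,\qquad x_2=1+e^t,\qquad x_3=1+e^{-t},\qquad P=(0,3,-3).
\end{equation}
Here $V=2\sinh t$ and $S=4\cosh t$. We will use this solution as a barrier, and we need the following properties, which are unaffected by scaling: $x_2\ge\max\{x_1,x_3\}$, the ratio $x_1/S$ is increasing, the ratio $x_3/S$ is decreasing, and $\int_0^\infty x_3\,dt=\infty$.

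\section{Local solutions}

Haskins and Nordstr\"om \cite{HN} proved that the invariant solitons which extend smoothly over the zero section of $M_1$ are exactly the solutions of \eqref{eq:t} for which $x_1/t^2,x_2,x_3$ and the $P_i$ are smooth up to $t=0$, with
\begin{equation}\label{eq:initial}
(x_1/t^2,x_2,x_3)(0)=(1,b^2,b^2),\qquad P(0)=(0,c,-c)
\end{equation}
for some $b>0$ and $c\in\R$. For example, the rescalings of \eqref{eq:steady} have $c=3b/\sqrt2$. We repeat the existence argument because we need a uniform form of it.

\begin{prop}\label{prop:local}
For $\lambda\in[0,1]$, $b>0$ and $c\in\R$ there is a unique solution satisfying \eqref{eq:initial}, and it depends continuously on the parameters. There is a universal constant $\epsilon_0\in(0,1]$ such that the solution exists and satisfies
\begin{equation}\label{eq:uniform}
\frac{x_1}{t^2},\ \frac{x_2}{b^2},\ \frac{x_3}{b^2}\in[\tfrac12,2]\qquad\text{for}\quad 0<t\le t_{b,c}:=\epsilon_0\min\{1,b,b^2/|c|\}.
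\end{equation}
As $V\to0$ the ratios $\xi_i=x_i/S$ satisfy
\begin{equation}\label{eq:expansion}
\xi_1=\frac{V^2}{2b^6}+O(V^3),\qquad \xi_2=\frac12+\frac{cV}{6b^4}+O(V^2),\qquad \xi_3=\frac12-\frac{cV}{6b^4}+O(V^2).
\end{equation}
\end{prop}

\begin{proof}
We use the following theorem \cite[Theorem 4.7]{FH}, \cite[\S5]{EW}. Let $A$ and $B$ be smooth, suppose that $A(z_0)=0$, and suppose that no eigenvalue of $d_{z_0}A$ is a positive integer. Then the problem $tz'=A(z)+tB(t,z)$, $z(0)=z_0$ has a unique smooth local solution, which depends continuously on such $z_0$. Parameters may be included as constant unknowns.

Write $x_1=t^2e^{\eta_1}$ and $P_1=t^3\Pi_1$. For $j=2,3$ write $x_j=b^2e^{\eta_j}$ and $P_j=P_j(0)+b^2t\,\Pi_j$. With $\delta=\frac12(\eta_2-\eta_3)$ the system \eqref{eq:t} becomes
\begin{align*}
t\eta_1'&=2e^{-\eta_1/2}\cosh\delta-2+tB_1, & t\Pi_1'&=\lambda e^{\eta_1}-3\Pi_1,\\
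t\eta_2'&=-2e^{-\eta_1/2}\sinh\delta+tB_2, & t\Pi_2'&=\lambda e^{\eta_2}-\Pi_2,\\
t\eta_3'&=2e^{-\eta_1/2}\sinh\delta+tB_3, & t\Pi_3'&=\lambda e^{\eta_3}-\Pi_3.
\end{align*}
Here the $B_i$ are smooth functions of $t,\eta,\Pi$ and of the parameters $k=c/b^2$ and $\nu=1/b^2$, including at $\nu=0$. The initial value is $\eta=0$, $\Pi=(\lambda/3,\lambda,\lambda)$, and the eigenvalues are $-1,-2,0,-3,-1,-1$. So the theorem applies.

By compactness, $|\eta_i|\le\log2$ on a fixed interval $[0,\epsilon_0]$ for all $(\lambda,k,\nu)$ in $[0,1]\times[-1,1]\times[0,1]$. Measuring lengths in units of $\mu$ replaces $(\lambda,k,\nu)$ by $(\mu^2\lambda,\mu k,\mu^2\nu)$. The choice $\mu=\min\{1,b,b^2/|c|\}$ gives \eqref{eq:uniform}.

Finally $2\delta'=P_2/x_2-P_3/x_3-4t^{-1}e^{-\eta_1/2}\sinh\delta$, so $\delta'(0)=k/3$. Since $V=b^2t+O(t^2)$, this gives \eqref{eq:expansion}.
\end{proof}

From now on $\varphi_{b,c}$ denotes the maximal solution with $\lambda=1$. For this solution
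\begin{equation}\label{eq:P}
2Vp_i=P_i=P_i(0)+2\int_0^V\xi_i\,dV.
\end{equation}
In particular $p_1=V^2/(6b^6)+O(V^3)$.

\section{Forward complete solutions}

By uniqueness, replacing $c$ by $-c$ exchanges the indices $2$ and $3$. We therefore make the \textbf{standing assumption} that $c\ge0$.

\subsection{Comparison results}

\begin{lemma}\label{lem:order}
Along $\varphi_{b,c}$ we have $x_2>x_1$, $P_2>P_1>0$, $x_2\ge x_3$ and $P_2\ge P_3$. The last two inequalities are strict if $c>0$. In particular $\xi_2,p_2\ge\frac13$. For each $s_0$, the function $\xi_1$ is bounded away from zero on $\{s\ge s_0\}$.
\end{lemma}

\begin{proof}
If $c=0$ then $x_2=x_3$ and $P_2=P_3$. The strict inequalities hold for small $t$ by \eqref{eq:expansion} and \eqref{eq:P}. They persist by Lemma \ref{lem:pairs} with $\Lambda=1$, and because $P_1$ is increasing. For the last claim choose $\Lambda$ so that $x_2\le\Lambda x_1$ and $P_2\le\Lambda P_1$ at $s_0$. Then $\xi_1\ge1/(3\Lambda)$ afterwards.
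\end{proof}

The following estimate is what makes comparison possible.

\begin{lemma}\label{lem:E}
Along $\varphi_{b,c}$ we have $E_1\le1$ and $E_3\le1$.
\end{lemma}

\begin{proof}
We first show that the conditions
\begin{equation}\label{eq:region}
\xi_2\le\tfrac12,\qquad E_1\le1,\qquad E_2\le2,\qquad E_3\le1
\end{equation}
are preserved forward in time. The last three define a triangle in the plane $\sum E_i=0$, with vertices $(1,2,-3)$, $(-3,2,1)$ and $(1,-2,1)$. The function
\[
3\Psi=9|\xi|^2+(4E_1-6)\xi_2\xi_3+(4E_2-6)\xi_1\xi_3+(4E_3-6)\xi_1\xi_2
\]
is affine in $E$. At the first vertex it equals
\[
9(\xi_2-\xi_1)^2-2(\xi_2-\xi_1)\xi_3+9\xi_3^2>0,
\]
and the second vertex is symmetric to the first. At the third it equals
\[
7(\xi_1-\xi_3)^2+(\xi_1-\xi_2)^2+(\xi_3-\xi_2)^2+\xi_1^2+7\xi_2^2+\xi_3^2>0.
\]
Hence $\Psi>0$ on the whole triangle.

Suppose that \eqref{eq:region} holds at some time. If $E_2=2$ then $\dot\xi_2=n(\xi_2)\ge0$. If $E_1=1$ then, since $\xi_2\ge\xi_1$,
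\[
\dot\xi_1=n(\xi_1)-4G=4\xi_1\big[(\xi_2+\xi_3)(\xi_2-\xi_1+\xi_3)-\xi_2\xi_3\big]\ge0.
\]
In the same way $\dot\xi_3\ge0$ if $E_3=1$. By \eqref{eq:E}, any $E_i$ which attains its bound has $\dot E_i<0$. So $E$ stays in the triangle for a short time. During that time $\dot\xi_2\le n(\xi_2)$, and $n(\frac12)=0$, so also $\xi_2\le\frac12$. Since \eqref{eq:region} is a closed condition, it is preserved.

If $c=0$ then $\xi_2=\xi_3<\frac12$, and $E_2=E_3=-\frac12E_1\to0$ as $t\to0$. Thus \eqref{eq:region} holds throughout.

If $c>0$ then for small $t$ we have $\xi_2>\frac12$ and $E_1,E_3<0$. Let $\{i,j\}=\{1,3\}$. As long as $\xi_2\ge\frac12$ we have $\xi_2-\xi_i\ge\xi_j$, and so
\[
|\xi|^2-\xi_i=\xi_2(\xi_2-\xi_i)+\xi_j(\xi_j-\xi_i)\ge\xi_j(\xi_2+\xi_j-\xi_i)>0.
\]
Thus $N_i>0$. The function $v_i=\xi_i-p_i$ satisfies
\begin{equation}\label{eq:v}
\dot v_i=-(1+h^2)v_i+N_i,
\end{equation}
so it stays positive, and $E_1,E_3$ stay negative. If there is a first time at which $\xi_2=\frac12$, then at that time $0\ge\dot\xi_2=4G(E_2-2)$. Hence \eqref{eq:region} holds from then on.
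\end{proof}

We now compare two solutions $(\xi,p)$ and $(\tilde\xi,\tilde p)$ of \eqref{eq:s} at equal values of $s$. For $i=1,3$ set
\[
q_i=p_i-\tilde p_i,\qquad \theta_i=\xi_i-\tilde\xi_i,
\]
and regard $q$ and $\theta$ as vectors in $\R^2$.

\begin{lemma}\label{lem:difference}
There is a continuous matrix $B(s)$ such that, with $H=h\tilde h>0$,
\begin{equation}\label{eq:difference}
\dot q=\theta-q,\qquad \dot\theta=H(q-\theta)+B\theta .
\end{equation}
The matrix $B$ is bounded wherever $E$ and $\tilde E$ are bounded. Its off-diagonal entries are non-positive wherever both solutions satisfy $\xi_2\ge\max\{\xi_1,\xi_3\}$ and $E_1,E_3\le1$.
\end{lemma}

\begin{proof}
Put $a=G^{1/3}$ and $d_i=p_i-\xi_i=V^{-2/3}aE_i$. Then $h=2V^{1/3}a$, and
\[
a^2d_i-\tilde a^2\tilde d_i=a\tilde a(d_i-\tilde d_i)+(a-\tilde a)(ad_i+\tilde a\tilde d_i).
\]
Subtracting the two copies of \eqref{eq:s} therefore gives
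\begin{gather*}
\dot\theta_i=H(q_i-\theta_i)-m_i(G-\tilde G)+n(\xi_i)-n(\tilde\xi_i),\\
m_i=8-4\,\frac{a^2E_i+\tilde a^2\tilde E_i}{a^2+a\tilde a+\tilde a^2}.
\end{gather*}
The difference $n(\xi_i)-n(\tilde\xi_i)$ is a bounded multiple of $\theta_i$. As a function of $(\xi_1,\xi_3)$, $G$ has partial derivatives $\xi_3(\xi_2-\xi_1)$ and $\xi_1(\xi_2-\xi_3)$. Integrating along the segment from $\tilde\xi$ to $\xi$ gives $G-\tilde G=\gamma_1\theta_1+\gamma_3\theta_3$ with bounded $\gamma_i$. Under the last hypothesis $\gamma_i\ge0$ and $m_i\ge4$, so the off-diagonal entries $-m_i\gamma_j$ are non-positive.
\end{proof}

The first equation in \eqref{eq:difference} says that $Vq_i$ has derivative $V\theta_i$. Define
\begin{align*}
\cC&=\{q_3\ge0,\ \theta_3\ge0,\ \theta_1\le0,\ q_1\le0\},\\
\cD&=\{q_1<0,\ q_3<0,\ \min\{\theta_1,\theta_3\}<0\}.
\end{align*}

\begin{prop}\label{prop:comparison}
Let $(q,\theta)$ be the difference of $\varphi_{b,c}$ and $\varphi_{\tilde b,\tilde c}$ on their common interval of existence. The sets $\cC$ and $-\cC$ are forward invariant.
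\begin{enumerate}
\item If $b\ge\tilde b$ and $c\le\tilde c$ then $(q,\theta)\in\cC$ throughout.
\item If $b>\tilde b$ and $c>\tilde c$ then $(q,\theta)$ either stays in $\cD$ throughout or enters $\cC\cup(-\cC)$.
\end{enumerate}
\end{prop}

\begin{proof}
By the three preceding lemmas, \eqref{eq:difference} is a linear cooperative system for $(q_3,\theta_3,-\theta_1,-q_1)$. This gives the invariance of $\pm\cC$.

If $b>\tilde b$ and $c<\tilde c$ then $(q,\theta)\in\cC$ for small $V$, by \eqref{eq:expansion} and \eqref{eq:P}. The remaining cases of (1) follow by continuous dependence on the parameters.

In case (2) the same formulas give $q_1,q_3,\theta_1<0$ for small $V$. Suppose that $(q,\theta)$ first leaves $\cD$ at $s_1$.

Assume first that $q_1,q_3<0$ at $s_1$. Then $\theta_1,\theta_3\ge0$ at $s_1$, while some $\theta_i$ is negative along a sequence of times increasing to $s_1$. So $\theta_i=0$ and $\dot\theta_i\ge0$ at $s_1$. But there $\dot\theta_i=Hq_i+B_{ij}\theta_j<0$, where $j$ is the other index. This is a contradiction.

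Hence one of $q_1,q_3$ vanishes at $s_1$. Suppose that $q_3$ does, so that $\theta_3=\dot q_3\ge0$ at $s_1$. If $\theta_1(s_1)>0$ then $\theta_3<0$ just before $s_1$. The function $Vq_3$ is then negative and decreasing, and cannot reach zero. So $\theta_1(s_1)\le0$ and $(q,\theta)(s_1)\in\cC$. If $q_1$ vanishes instead, the same argument gives $(q,\theta)(s_1)\in-\cC$.
\end{proof}

\subsection{Asymptotic behaviour}

\begin{prop}\label{prop:AC}
Suppose that a solution of \eqref{eq:s} has $p\in\Delta$ at some time. Then it exists for all later $s$, and $\xi$ and $p$ converge to a common limit $\ell\in\Delta$, which depends continuously on the solution. The solution is AC with rate $-2$ and cone $\ell$, and $E$ is bounded as $s\to\infty$. Moreover, there is a universal constant $C$ such that if all $\xi_i,p_i\ge\epsilon$ on $[s_0,\infty)$, then
\begin{equation}\label{eq:tail}
|p(s_0)-\ell|\le C\epsilon^{-2}e^{-2s_0/3}.
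\end{equation}
\end{prop}

\begin{proof}
Choose $\Lambda$ larger than all the ratios $\xi_i/\xi_j$ and $p_i/p_j$ at the given time. By Lemma \ref{lem:pairs}, afterwards $\xi_i,p_i\ge1/(3\Lambda)$. So the solution exists for all later $s$. The same bound holds for nearby solutions.

Suppose that $\xi_i,p_i\ge\epsilon$ on $[s_0,\infty)$, and let $K(s)=4\epsilon^2e^{2s/3}\le h^2$. By \eqref{eq:v}, the vector $v=\xi-p=\dot p$ satisfies $\frac{d}{ds}|v|\le-K|v|+C$ almost everywhere. Divide by $K$ and integrate by parts. Since $1/K$ is decreasing,
\[
\int_{s_0}^\infty|v|\,ds\le\frac{|v(s_0)|}{K(s_0)}+C\int_{s_0}^\infty\frac{ds}{K}.
\]
This proves that $p$ converges and gives \eqref{eq:tail}. The convergence is locally uniform in the solution, so $\ell$ is continuous. The differential inequality also shows that $e^{2s/3}|v|$ is bounded. Hence $\xi\to\ell$ and $E$ is bounded.

For the derivatives put $r=e^{-2s/3}$, and write \eqref{eq:s} and \eqref{eq:E} as
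\[
\dot\xi=4GE+N,\qquad r\dot E=-4G^{2/3}E-G^{-1/3}N-r\Psi E.
\]
Suppose that the derivatives of $\xi$ and $E$ up to order $k$ are bounded. The first equation bounds $\xi^{(k+1)}$. Differentiating the second equation $k+1$ times shows that $Y=E^{(k+1)}$ satisfies $r\dot Y=-(4G^{2/3}+O(r))Y+O(1)$. So $Y$ is bounded, and by induction all derivatives are bounded. Since $\dot p=\xi-p=-rG^{1/3}E$, it follows that $\xi-\ell$ and all its derivatives are $O(r)$.

Finally $(V^{1/3})'=\frac16G^{-1/3}$. Hence $t\to\infty$ and
\[
V^{1/3}=\tfrac16(\ell_1\ell_2\ell_3)^{-1/3}(t+t_0)+O(t^{-1})
\]
for some $t_0$. The formula $x_i=\xi_iG^{-1/3}V^{2/3}$ now shows that the solution is AC with rate $-2$, with the cone given by \eqref{eq:cones}.
\end{proof}

Along $\varphi_{b,c}$ we have $P_1,P_2>0$, and $P_3$ increases strictly from $-c$. Let $s_{\max}$ be the end of the maximal interval of existence. Exactly one of the following holds.
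\begin{itemize}
\item[(A)] $P_3$ becomes positive. Proposition \ref{prop:AC} applies, and we write $\ell(b,c)$ for the cone.
\item[(Q)] $P_3<0$ throughout and $s_{\max}=\infty$.
\item[(I)] $P_3<0$ throughout and $s_{\max}<\infty$.
\end{itemize}
Type (A) is an open condition on $(b,c)$, and it holds when $c=0$.

\begin{prop}\label{prop:I}
A solution of type (I) has $\xi_3\to0$ as $s\to s_{\max}$ and has no complete invariant extension. Type (I) is an open condition on $(b,c)$.
\end{prop}

\begin{proof}
Put $z=\xi_3^{1/3}$. Then $h^2=4V^{2/3}(\xi_1\xi_2)^{2/3}z^2$ and
\begin{equation}\label{eq:z}
\dot z=\tfrac43V^{2/3}(\xi_1\xi_2)^{2/3}(p_3-z^3)+\tfrac43z(|\xi|^2-z^3),\qquad \dot p_3=z^3-p_3.
\end{equation}
So in the variables $(\xi_1,z,p_1,p_3)$ the system is smooth across $z=0$, provided that $\xi_1,\xi_2>0$. By Lemma \ref{lem:order} and \eqref{eq:P} the solution continues past $s_{\max}$ in these variables, and necessarily $z(s_{\max})=0$.

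The set $\{z=p_3=0\}$ is invariant in both time directions, so $p_3(s_{\max})<0$. Hence $z$ crosses zero transversally, and the same happens for nearby parameters. This proves openness.

Since $h$ is bounded, the maximal interval in $t$ is finite. No $6$-dimensional orbit can be added at its end because $\xi_3\to0$. No singular orbit can be added because $V$ is increasing.
\end{proof}

\begin{prop}\label{prop:Q}
A solution of type (Q) is complete, satisfies $P_3\to0$, and has the asymptotics of Theorem \ref{thm:A}(2).
\end{prop}

\begin{proof}
Write $f=f_3$ and $w=-P_3/f>0$. Then $h=2\sqrt{\xi_1\xi_2}\,f$, and \eqref{eq:t} gives
\begin{equation}\label{eq:f}
\dot P_3=hf^2,\qquad \frac{\dot f}{f}=1-2\xi_3-\frac{hw}{3f}-\frac{h^2}{6}\Big(\frac{p_1}{\xi_1}+\frac{p_2}{\xi_2}\Big).
\end{equation}
For large $s$ the product $\xi_1\xi_2$ is bounded away from zero. Since $P_3$ is bounded, $\int^\infty f^3\,ds<\infty$. As $\dot f\le f$, it follows that $f\to0$. Hence $h\to0$ and $\xi_3=f^2/S\to0$. The vector $p$ is bounded by \eqref{eq:P}, so \eqref{eq:rho} gives $\rho\to0$. Thus $\xi\to(\frac12,\frac12,0)$ and $h/f\to1$. By \eqref{eq:f},
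\[
\frac{\dot f}{f}=1+o(1)-(1+o(1))\frac w3,\qquad \dot w=-hf-w\frac{\dot f}{f}.
\]

Fix $\epsilon\in(0,1)$. If $w\ge3+\epsilon$ at a sufficiently large time, then from then on $\dot w$ is at least a positive multiple of $w^2$. So $w$ blows up at finite $s$, which is impossible. If $w\le3-\epsilon$ at a sufficiently large time, then this inequality persists and $f$ increases from then on, which is also impossible. Hence $w\to3$ and $P_3\to0$.

It follows that $(1/|P_3|)'=w^{-2}\to\frac19$. Since $1/|P_3|\to\infty$, we have $t\to\infty$, so the solution is complete. Moreover $|P_3|\sim9/t$ and $f\sim3/t$. Finally $s'=1/h\sim t/3$, so $\log(f_1f_2f_3)\sim t^2/6$. Together with $f_2/f_1\to1$ this gives $\log f_1\sim t^2/12$.
\end{proof}

The next lemma describes how two solutions with the same cone approach each other.

\begin{lemma}\label{lem:same}
Let $(q,\theta)$ be the difference of two distinct solutions as in Proposition \ref{prop:AC} with the same limit $\ell$. Then $Vq\to0$, and $q\cdot\theta<0$ for all large $s$.
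\end{lemma}

\begin{proof}
For large $s$ we have $|B|\le C$ and $H\ge e^{2s/3}/C$ in \eqref{eq:difference}. The vector $(q,\theta)$ never vanishes. Put $y=\theta-q=\dot q$, so that
\[
\dot y=-(H+1)y+B(y+q).
\]
Where $q$ and $y$ are non-zero, the ratio $R=|y|/|q|$ satisfies
\[
\dot R/R\le-H+C+C/R+R.
\]
Suppose that $|y|\le|q|$ at some large time $s_0$. At any $s\ge s_0$ where $R=e^{-(s-s_0)/3}$, the right-hand side is less than $-\frac13$. Hence $|\dot q|\le e^{-(s-s_0)/3}|q|$ for all $s\ge s_0$. Then $q$ has a non-zero limit, contrary to the hypothesis.

So $|y|>|q|$ for all large $s$, and therefore $\frac{d}{ds}|y|\le-(H-2C)|y|$. Thus $y$ and $q$ decay faster than any exponential, and $Vq\to0$.

At a large time where $q\cdot\theta=0$, the derivative of $q\cdot\theta$ is $|\theta|^2+H|q|^2+q\cdot B\theta>0$. So if $q\cdot\theta\ge0$ at some large time, then $q\cdot\theta>0$ afterwards. In that case $V^2|q|^2$, whose derivative is $2V^2q\cdot\theta$, is increasing. This contradicts $Vq\to0$.
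\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

We first use the steady soliton \eqref{eq:steady} as a barrier.

\begin{lemma}\label{lem:barrier}
If $c<3b/\sqrt2$ then $\varphi_{b,c}$ is of type (A).
\end{lemma}

\begin{proof}
Rescale \eqref{eq:steady} so that its parameters satisfy $\tilde b<b$ and $\tilde c>c$. Let $\tilde\xi_i$ be its ratios $x_i/S$, regarded as functions of $V$, and let $\tilde P=(0,\tilde c,-\tilde c)$. Define
\[
\bar\xi_i=\frac1V\int_0^V\tilde\xi_i\,dV,\qquad \tilde p_i=\frac{\tilde P_i}{2V}+\bar\xi_i .
\]
By \eqref{eq:xi:general}, the pair $(\tilde\xi,\tilde p)$ satisfies \eqref{eq:s} with the additional term $\tilde h^2(\tilde\xi_i-\bar\xi_i)$ in the second equation. So the difference of $\varphi_{b,c}$ and $(\tilde\xi,\tilde p)$ satisfies \eqref{eq:difference} with the additional term $\tilde h^2(\bar\xi_i-\tilde\xi_i)$ in $\dot\theta_i$. By the monotonicity noted in Section 3, this term is non-negative for $i=3$ and non-positive for $i=1$.

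Since $\int\tilde x_3\,dt=\infty$, the function $\tilde p_3$ has a first zero $s_1$. Up to $s_1$ we have $\tilde p_i\le\tilde\xi_i$, that is $\tilde E_i\le0$, for $i=1,3$. So the sign conclusion of Lemma \ref{lem:difference} holds there. The difference lies in $\cC$ for small $V$ by \eqref{eq:expansion}, and hence it stays in $\cC$ for $s\le s_1$. In particular $\xi_3\ge\tilde\xi_3$, so $s_{\max}>s_1$ by Proposition \ref{prop:I}. Then $p_3(s_1)\ge0$, and $P_3$ becomes positive.
\end{proof}

\begin{lemma}\label{lem:blowup}
For every $b_0>0$ there is a constant $C$ such that $\varphi_{b,c}$ is of type (I) whenever $b\le b_0$ and $c\ge Cb$.
\end{lemma}

\begin{proof}
Let $V_0=b^2t_{b,0}/\sqrt8$. Then $V_0/b^3$ is at most $1$ and is bounded away from zero in terms of $b_0$. By \eqref{eq:uniform}, the solution $\varphi_{b,0}$ satisfies
\[
\xi_1\ge\frac{x_1}{3x_2}\ge\frac{V^2}{96\,b^6}\qquad\text{for }V\le V_0.
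\]
Suppose that $\varphi_{b,c}$ exists up to $V=V_0$. By Proposition \ref{prop:comparison}(1) it also satisfies $\xi_1\ge V^2/(96b^6)$ there. So $\xi_1\xi_2\ge\delta$ for $V\in[V_0/e,V_0]$, where $\delta>0$ depends only on $b_0$.

Since $\xi_3\le\frac12$, we have $P_3\le V-c$. If $C\ge2b_0^2$ this gives $p_3\le-c/(4V)$ for $V\le V_0$. By \eqref{eq:z}, on the interval above
\[
\dot z\le-\tfrac13\delta^{2/3}c/b+\tfrac43 .
\]
For $C$ large we get $\dot z\le-1$ on an $s$--interval of length one. This contradicts $0<z<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We claim the following.
\begin{quote}
If $\varphi_{\tilde b,\tilde c}$ is of type (A) or (Q), and $(b,c)\ne(\tilde b,\tilde c)$ satisfies $b\ge\tilde b$ and $c\le\tilde c$, then $\varphi_{b,c}$ is of type (A).
\end{quote}
We may assume that $c>0$. By Proposition \ref{prop:comparison}(1) we have $\xi_3\ge\tilde\xi_3$. So $\varphi_{b,c}$ is not of type (I), and $P_3-\tilde P_3$ is non-decreasing. This difference is positive for small $V$, by \eqref{eq:expansion} and \eqref{eq:P}. On the other hand, $\tilde P_3$ either becomes positive or tends to zero, by Proposition \ref{prop:Q}. Hence $P_3$ becomes positive, which proves the claim.

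Fix $b$. The values of $c$ of type (A) and of type (I) form disjoint open subsets of $[0,\infty)$. Both are non-empty, by the two lemmas. So some value $c_*(b)>0$ is of type (Q). By the claim, all smaller values of $c$ are of type (A) and all larger values are of type (I). The claim also shows that $c_*$ is strictly increasing. It is continuous because the sets $\{c<c_*(b)\}$ and $\{c>c_*(b)\}$ are open.

Lemma \ref{lem:barrier} gives $c_*(b)\ge3b/\sqrt2$, and Lemma \ref{lem:blowup} gives $c_*(b)\to0$ as $b\to0$. So $c_*$ extends to a homeomorphism of $[0,\infty)$. Let $b_*$ be its inverse. The theorem now follows from Propositions \ref{prop:AC}, \ref{prop:I} and \ref{prop:Q}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:B} and \ref{thm:C}}

\begin{lemma}\label{lem:small}
If $(b,c)$ is of type (A) and $b\to0$, then $\ell_2(b,c)/\ell_1(b,c)\to1$.
\end{lemma}

\begin{proof}
All constants below are independent of $b\le1$ and $c$. By Lemma \ref{lem:blowup} we have $c\le Cb$. So \eqref{eq:uniform} shows that at time $t_{b,c}$ we have $\rho\le C$, and that $V$ takes a value $V_b\in[b^3/C,Cb^3]$ there. By Lemma \ref{lem:order}, \eqref{eq:Sh} and \eqref{eq:P},
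\[
h^2\Big(\frac{p_2}{\xi_2}-\frac{p_1}{\xi_1}\Big)\le3h^2(p_2-p_1)\le V^{-1/3}(P_2-P_1)\le V^{-1/3}(c+2V).
\]
Hence \eqref{eq:rho} gives
\[
\dot\rho\le C(V_b/V)^{1/3}+2V^{2/3}-\tfrac43(1-e^{-\rho}).
\]
Integrating, we find that $0<\rho\le C$ for $V\in[V_b,1]$. On this range we therefore have $\frac43(1-e^{-\rho})\ge\gamma\rho$ for a uniform $\gamma\in(0,\frac13)$. A second integration gives
\[
\rho\le C\big((V_b/V)^\gamma+V^{2/3}\big).
\]
So $\rho\to0$ uniformly for $V\in[b,\sqrt b\,]$. Since $\xi_2-\xi_1\le\min\{1,\rho\}$, at $V=\sqrt b$ we obtain
\[
P_2-P_1=c+2\int_0^{\sqrt b}(\xi_2-\xi_1)\,dV=o(\sqrt b\,),\qquad P_2\ge\tfrac23\sqrt b.
\]
Thus $x_2\le\Lambda x_1$ and $P_2\le\Lambda P_1$ at this time, with $\Lambda=1+o(1)$. Lemmas \ref{lem:pairs} and \ref{lem:order} give $1\le\ell_2/\ell_1\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal A=\{(b,c):b>b_*(|c|)\}$, where $c$ now has either sign, and let
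\[
\Sigma=\{\ell\in\Delta:\ell_1<\max\{\ell_2,\ell_3\}\}.
\]
By Theorem \ref{thm:A}, the complete invariant AC expanders on $M_1$ with $\lambda=1$ are the $\varphi_{b,c}$ with $(b,c)\in\mathcal A$. By cyclic symmetry it suffices to prove that the continuous map $\ell\colon\mathcal A\to\Delta$ is a homeomorphism onto $\Sigma$.

\emph{The image lies in $\Sigma$.} Let $c\ge0$. Then $\ell_2\ge\max\{\ell_1,\ell_3\}$ by Lemma \ref{lem:order}. Suppose that $\ell_1=\ell_2$. Apply Lemma \ref{lem:same} to $\varphi_{b,c}$ and to the solution of \eqref{eq:s} obtained from it by exchanging the indices $1$ and $2$. It gives $P_2-P_1\to0$, whereas $P_2-P_1$ is positive and increasing. So $\ell_2>\ell_1$. In the same way $\ell_2>\ell_3$ if $c>0$. Hence $\ell(\mathcal A)\subset\Sigma$, and $\ell_2-\ell_3$ has the sign of $c$.

\emph{Injectivity.} Suppose that two distinct pairs $(b,c)$ and $(\tilde b,\tilde c)$ have the same cone. By the previous step we may assume that $c,\tilde c\ge0$. After exchanging the pairs if necessary, one of the two cases of Proposition \ref{prop:comparison} applies. On $\pm\cC$ we have $q\cdot\theta\ge0$. So by Lemma \ref{lem:same} the difference never enters $\pm\cC$, and therefore it stays in $\cD$.

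At each time, then, $q_1,q_3<0$ and at least one $\theta_i$ is negative. For large $s$ exactly one is negative, because $q\cdot\theta<0$. By connectedness it is the same $\theta_i$ for all large $s$. Then $Vq_i$ is negative and decreasing, which contradicts $Vq\to0$.

\emph{Surjectivity.} By invariance of domain, $\ell$ is a homeomorphism onto a non-empty open subset of the connected set $\Sigma$. It remains to show that this subset is closed in $\Sigma$. Let $\ell(b_k,c_k)\to\ell^\infty\in\Sigma$. By symmetry we may assume that $c_k\ge0$, so that $\ell_2^\infty>\ell_1^\infty$. Fix $\epsilon>0$ with $\ell_i(b_k,c_k)\ge4\epsilon$ for all $i$ and $k$.

Let $s_k$ be the last time at which the smallest of the six functions $\xi_i,p_i$ of the $k$th solution equals $\epsilon$. It exists because $\xi_1\to0$ as $s\to-\infty$. If $s_k$ is large in terms of $\epsilon$, then \eqref{eq:tail} gives $p_i(s_k)\ge3\epsilon$ for all $i$. So $\xi_i(s_k)=\epsilon$ for some $i$, and $i\ne2$ because $\xi_2\ge\frac13$. By \eqref{eq:Sh} we then have $E_i(s_k)\ge6\epsilon e^{2s_k/3}>1$, which contradicts Lemma \ref{lem:E}. Hence there is $V_*$, independent of $k$, such that
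\[
\xi_i\ge\epsilon\quad\text{and}\quad p_i\ge\epsilon\qquad\text{at }V=V_*.
\]

This bounds the parameters. First, $c_k\le P_2(V_*)\le2V_*$. Second, if $b_k$ is large then \eqref{eq:uniform} shows that the value $V_*$ is reached at a time $t\le\epsilon_0$, where $\xi_1\le4/b_k^2<\epsilon$. So $b_k$ is bounded. Third, $b_k$ is bounded away from zero by Lemma \ref{lem:small}.

Pass to a subsequence with $(b_k,c_k)\to(b,c)$, where $b>0$. The limit is not of type (I), since that type is open. By continuity it has $p_3\ge\epsilon$ at $V=V_*$. So $(b,c)\in\mathcal A$ and $\ell(b,c)=\ell^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For any invariant closed $\Gtwo$--structure we have $2V'=S\ge3V^{2/3}$, so $t$ is bounded below. Hence a complete one closes up on a singular orbit and lives on one of the $M_i$; see also \cite{HN}. The count now follows from Theorem \ref{thm:B} with $\kappa=(1,\frac12,\frac12)$.

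On the shrinker \eqref{eq:shrinker} and on the two expanders we have $u=O(t)$, so $X$ is complete. For $\lambda T>0$ let $\sigma=(2\lambda T/3)^{1/2}$, and let $\Phi_T$ be diffeomorphisms generated by $\sigma^{-2}X$. By \eqref{eq:soliton}, the family $\sigma^3\Phi_T^*\varphi$ solves the Laplacian flow. Modulo diffeomorphisms it is the rescaling $\sigma^3\varphi$. As $T\to0$ this converges smoothly away from the vertex to the asymptotic cone, by \eqref{eq:shrinker} and Proposition \ref{prop:AC} respectively.
\end{proof}

\subsection{Discussion}

By Theorem \ref{thm:B}, the number of complete invariant expanders with a given closed cone is the number of entries of $\kappa$ which are not maximal. The torsion-free cone $(\frac12,\frac12,\frac12)$ has none, and every other closed cone has at least one. A cone with a single largest entry has two. So the Laplacian flow out of a conical singularity is non-unique for an open dense set of invariant closed cones.

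The argument does not classify shrinkers. For $\lambda<0$ the coefficient $H$ in \eqref{eq:difference} changes sign and the system is no longer cooperative. We also do not address whether the surgery of Theorem \ref{thm:C} occurs for the flow on a compact manifold.

\end{document}
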